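\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Cov}{\operatorname{Cov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}
\title[Robustness of the Gaussian copula price]{Robustness of the Gaussian
copula price for options on several assets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study options on several assets in markets with jumps and with arbitrary
volatility smiles. Suppose that the realised correlations between digital
options on different assets are bounded by a non-negative correlation matrix.
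We show that every supermodular claim, for instance a basket call, is then
worth at most its price in the Gaussian copula with that matrix. The bound is
attained, and it is enforced by an explicit hedge which does not depend on the
model. For directionally convex claims the bound increases with the volatility
of each asset. This gives a comparison theorem for non-linear jump-diffusion
models in any dimension, although such models in general do not preserve
convexity.
\end{abstract}

\maketitle

\section{Introduction}

A pricing rule is called robust if it overestimates the value of an option
whenever its parameters overestimate those of the market. For convex claims on
one asset, diffusion models are robust with respect to the volatility, compare
\cite{BGW}, \cite{EKJS} and \cite{H}, and so is a large class of models with
jumps \cite{ET2}. The reason is that these models preserve convexity. With
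several assets this explanation is rarely available. It is shown in \cite{EJT}
for diffusions, and by Ekstr\"om and Tysk \cite{ET1} for jump-diffusions with
finitely many jump sizes, that within a natural class of models only the linear
ones preserve convexity. One is left with the question of which robustness
survives for several assets when each of them has a smile.

Two kinds of answers are known. Comparison theorems such as those in \cite{BR},
\cite{EJT} and \cite{ET1} require a model which preserves convexity or
directional convexity, together with a pointwise ordering of the local
characteristics. Model-free bounds allow arbitrary smiles. However, the sharp
upper bound for a basket call given the smiles alone is the price under perfect
dependence \cite{HLW}, and the improvements in \cite{ALNS}, \cite{LP} and
\cite{Ta} require information about the joint law at maturity.

The main result of the present paper is a sharp bound which uses the smiles and
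an upper bound $\rho$ for the \emph{instantaneous} correlations. The bound is
the price obtained by joining the marginal laws with the Gaussian copula with
matrix $\rho$. More precisely, for every supermodular contract function,
\[
\left\{\begin{array}{c}\mbox{largest price in}\\ \mbox{a market with}\\
\mbox{correlation}\leq\rho\end{array}\right\}
=\left\{\begin{array}{c}\mbox{Gaussian}\\ \mbox{copula}\\
\mbox{price}\end{array}\right\}
=\left\{\begin{array}{c}\mbox{least cost of a}\\ \mbox{superhedge in}\\
\mbox{all such markets}\end{array}\right\},
\]
see Theorem~\ref{main}. Correlation is measured between the prices of digital
options on different assets. No Markov property is assumed, and there is no
restriction on the way in which a single smile moves or jumps. Two assets may
not jump simultaneously in the same direction, but common jumps driven by a
Poisson measure can be included by conditioning. In particular, the theorem
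covers local volatility models with stochastic correlations and idiosyncratic
jumps.

For directionally convex claims the bound is increasing in the marginal laws,
so the one-dimensional monotonicity theorems can be applied one asset at a
time. For instance, if the implied volatilities and the correlations are below
those of a Black--Scholes model, then all basket calls are cheaper than in that
model. The results concern one maturity and supermodular claims, and we obtain
nothing for a general convex claim.

Our method is to regard the copula price as a function of the current digital
prices. This function turns out to be concave along all the moves that the
market is allowed to make, and this takes the place of preservation of
convexity. The underlying computation has two independent precursors, both with
one strike for each asset. Fermanian and Vigneron \cite{FV} computed the
hedging error of the Gaussian copula for credit baskets in the absence of
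jumps, and they observed that the break-even correlation of a $p$th-to-default
contract is at most the spread correlation. Neeman \cite{N}, building on
\cite{MN}, used the Hessian of Gaussian orthant probabilities to extend the
noise stability inequalities of Borell \cite{Bo} and of Isaksson and Mossel
\cite{IM}; a proof of Borell's inequality by stochastic calculus is given in
\cite{El}. We carry out the computation for all strikes at once. The cross
terms between strikes on the same asset vanish, which is why general marginal
laws, jumps and arbitrary filtrations can be handled. As a by-product, Neeman's
inequality is extended from products of indicator functions to all supermodular
integrands.

The paper has the following structure. Section~\ref{market} describes the
market and states the main theorem. In Section~\ref{hessian} we compute the
Hessian of the copula price, and in Section~\ref{hedge} we construct the hedge
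and prove the theorem. It is applied to jump-diffusion models in
Section~\ref{models} and to monotonicity in the volatility in
Section~\ref{monotone}. Finally, in Section~\ref{equality} we determine the
jump-diffusion models for which the bound is attained.

\section{The market and the main result}
\label{market}

Let $n\geq2$. By a \emph{market} we mean an $\F_T$-measurable random vector
$X=(X_1,\dots,X_n)$ on a probability space with a filtration
$(\F_t)_{0\leq t\leq T}$ satisfying the usual conditions. Prices are
conditional expectations, interest rates are zero, and $\F_0$ is trivial unless
otherwise stated. Typically $X_i$ is the price of the $i$th stock at time $T$,
but it may also be the average or the minimum of that stock.

The price of the digital option on $X_i$ with strike $K\in\R$ is the
c\`adl\`ag martingale
\[D_i^K(t):=P(X_i>K\mid\F_t).\]
These prices determine the conditional law $\mu_i(t)$ of $X_i$ given $\F_t$. We
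write $\mu(t)=(\mu_1(t),\dots,\mu_n(t))$, and $\mu=(\mu_1,\dots,\mu_n)$ denotes
the unconditional marginal laws.

A function $g:\R^n\to\R$ is \emph{supermodular} if
$g(x\vee y)+g(x\wedge y)\geq g(x)+g(y)$ for all $x$ and $y$. For smooth $g$
this means that $g_{x_ix_j}\geq0$ whenever $i\neq j$. Our standing assumptions,
in which $C$ and $r\geq1$ are constants, are the following.
\begin{itemize}
\item[(A1)] $\rho=(\rho_{ij})$ is a positive definite correlation matrix with
non-negative entries.
\item[(A2)] The contract function $g$ is continuous and supermodular, and
$|g(x)|\leq C(1+|x|^r)$.
\item[(A3)] $E|X_i|^r<\infty$ for $i=1,\dots,n$.
\end{itemize}

Let $[M,N]_s^t$ be the increment over $(s,t]$ of the quadratic covariation of
$M$ and $N$, jumps included, and let $[M]=[M,M]$.

\begin{definition}
A market is \emph{$\rho$-bounded} if for all $i\neq j$, all strikes $K,L$ and
all $s<t$, the processes $M=D_i^K$ and $N=D_j^L$ satisfy
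\begin{equation}\label{corr}
[M,N]_s^t\leq\rho_{ij}\sqrt{[M]_s^t\,[N]_s^t}\qquad\mbox{a.s.}
\end{equation}
\end{definition}

Thus the realised correlation is at most $\rho_{ij}$ over every period. An
equivalent local form of (\ref{corr}) is
\begin{equation}\label{local}
c_{MN}\leq\rho_{ij}\sqrt{c_{MM}\,c_{NN}}\qquad\mbox{and}\qquad
\Delta M\,\Delta N\leq0,
\end{equation}
where the $c$'s are the densities of the continuous parts of the brackets with
respect to a dominating continuous increasing process. Indeed, (\ref{corr})
implies that $\rho_{ij}(\alpha[M]+\alpha^{-1}[N])-2[M,N]$ is non-decreasing for
each rational $\alpha>0$. Treating the continuous part and the jumps
separately, and minimising over $\alpha$, we get the first inequality in
(\ref{local}) and $\Delta M\Delta N\leq\rho_{ij}|\Delta M\Delta N|$, where
$\rho_{ij}<1$. The converse follows from the Cauchy--Schwarz inequality.

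Let $\Phi$ and $\varphi$ be the standard normal distribution function and
density, and let $Z$ be a centred Gaussian vector with covariance matrix
$\rho$. The non-decreasing function
\[f_i(z):=\inf\{x:\mu_i((-\infty,x])\geq\Phi(z)\}\]
maps the standard normal law to $\mu_i$, and
\begin{equation}\label{quantile}
f_i(z)>K\iff z>-\Phi^{-1}\big(\mu_i((K,\infty))\big).
\end{equation}
The \emph{Gaussian copula price} of $g$ is
\[G_\rho(g;\mu):=Eg\big(f_1(Z_1),\dots,f_n(Z_n)\big).\]

A \emph{hedge} consists of an amount $y$ of cash, static positions $w_i(X_i)$
in integrable claims on single assets, and bounded predictable positions
$\theta_a$ in finitely many digital options $D_a$. Its cost is
$y+\sum_i\int w_i\,d\mu_i$. It is a \emph{superhedge} if
\[y+\sum_iw_i(X_i)+\sum_a\int_0^T\theta_a\,dD_a\geq g(X)\qquad\mbox{a.s.}\]

\begin{theorem}\label{main}
Assume (A1)--(A3).
\begin{itemize}
\item[(i)] In every $\rho$-bounded market, with $\F_0$ trivial or not, the
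process $G_\rho(g;\mu(t))$ is a supermartingale with terminal value $g(X)$. In
particular, if $\F_0$ is trivial, then
\begin{equation}\label{bound}
Eg(X)\leq G_\rho(g;\mu).
\end{equation}
\item[(ii)] For every $\eta>0$ there is a hedge of cost at most
$G_\rho(g;\mu)+\eta$ which is a superhedge in every $\rho$-bounded market with
marginal laws $\mu$. Its positions are fixed functions of the current digital
prices.
\item[(iii)] For every $\mu$, equality holds in (\ref{bound}) in a
$\rho$-bounded market given by a local volatility model with constant
correlation matrix $\rho$.
\end{itemize}
Consequently, $G_\rho(g;\mu)$ is the maximum of $Eg(X)$ over all
$\rho$-bounded markets with marginal laws $\mu$, and it is also the infimum of
the costs of the hedges which are superhedges in all these markets.
\end{theorem}

\begin{remark}
Calls and puts on a basket with non-negative weights are supermodular, and so
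are calls on the minimum of the assets. Calls on the maximum, puts on the
minimum and spread options on two assets are negatives of supermodular claims.
For these the copula price is the sharp lower bound.
\end{remark}

\section{The Hessian of the copula price}
\label{hessian}

We begin with claims involving finitely many strikes. Fix $K_1<\dots<K_m$. A
\emph{step claim} is a function
\[g(x)=h(\ell(x_1),\dots,\ell(x_n)),\qquad \ell(y):=\#\{k:y>K_k\},\]
where $h:\{0,\dots,m\}^n\to\R$. It is called supermodular if $h$ is. The
relevant digital options are indexed by the set $I$ of pairs $a=(i,k)$, with
$D_a=D_i^{K_k}$. We write $i(a)=i$ and $\rho_{ab}=\rho_{i(a)i(b)}$, and we refer
to the indices with a given value of $i(a)$ as a \emph{block}. The vector
$D(t)=(D_a(t))_{a\in I}$ lies in the convex set
\[\Sigma:=\{p\in[0,1]^I:p_{i1}\geq\dots\geq p_{im}\mbox{ for all }i\}.\]

The products $\prod_i1_{\{\ell_i\geq k_i\}}$, where $0\leq k_i\leq m$, form a
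basis for the functions on $\{0,\dots,m\}^n$. Hence there is a polynomial $H$
in variables $(e_a)_{a\in I}$, in which each monomial contains at most one
variable from each block, such that
\[H(e)=h(\ell_1,\dots,\ell_n)\qquad\mbox{if }e_{ik}=1_{\{\ell_i\geq k\}}.\]
Define
\[\Psi(z):=EH\big((1_{\{Z_{i(a)}<z_a\}})_{a\in I}\big),\qquad
F(p):=\Psi\big((\Phi^{-1}(p_a))_{a\in I}\big).\]
The function $F$ is a linear combination of Gaussian orthant probabilities,
each of which is $1$-Lipschitz in every $p_a$. It is therefore Lipschitz
continuous on $[0,1]^I$, and it is smooth on $(0,1)^I$ since $\rho$ is
non-singular. By (\ref{quantile}) and the symmetry of $Z$,
\begin{equation}\label{FD}
F(D(t))=G_\rho(g;\mu(t)),\qquad F(D(T))=g(X).
\end{equation}

\begin{lemma}\label{key}
Let $p\in(0,1)^I$ and $z_a=\Phi^{-1}(p_a)$. For a symmetric matrix
$c=(c_{ab})$, put $\hat c_{ab}=c_{ab}/(\varphi(z_a)\varphi(z_b))$. Then
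\begin{equation}\label{identity}
\sum_{a,b\in I}F_{p_ap_b}(p)\,c_{ab}
=-\sum_{i(a)<i(b)}\Psi_{z_az_b}(z)
\big(\rho_{ab}(\hat c_{aa}+\hat c_{bb})-2\hat c_{ab}\big).
\end{equation}
Moreover, if $g$ is supermodular and $p\in\Sigma$, then $\Psi_{z_az_b}(z)\geq0$
whenever $i(a)\neq i(b)$.
\end{lemma}

\begin{proof}
No monomial of $H$ contains two variables from one block, so $\Psi_{z_az_b}=0$
for distinct indices $a$ and $b$ in the same block. We claim that
\begin{equation}\label{diagonal}
\Psi_{z_az_a}+z_a\Psi_{z_a}=-\sum_{b:\,i(b)\neq i(a)}\rho_{ab}\Psi_{z_az_b}.
\end{equation}
By linearity we may assume that $H$ is a monomial containing $e_a$. Let $J$ be
the set of its other indices, and let $i=i(a)$. The variables
$Z_{i(b)}-\rho_{ab}Z_i$, $b\in J$, are independent of $Z_i$. If $\Theta$ is
their joint distribution function, then
\[\Psi_{z_a}(z)=\varphi(z_a)\,\Theta\big((z_b-\rho_{ab}z_a)_{b\in J}\big).\]
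Differentiating with respect to $z_a$ and using $\varphi'(z)=-z\varphi(z)$
gives (\ref{diagonal}). By the chain rule,
\[F_{p_ap_a}=\frac{\Psi_{z_az_a}+z_a\Psi_{z_a}}{\varphi(z_a)^2},\qquad
F_{p_ap_b}=\frac{\Psi_{z_az_b}}{\varphi(z_a)\varphi(z_b)}\quad(a\neq b),\]
and (\ref{identity}) follows.

Now let $a=(i,k)$ and $b=(j,l)$ with $i\neq j$, and let $\varphi_{ij}$ be the
density of $(Z_i,Z_j)$. Differentiating monomial by monomial, we find that
\[\Psi_{z_az_b}(z)=\varphi_{ij}(z_a,z_b)\,
E\big[H_{e_ae_b}\big((1_{\{Z_{i(d)}<z_d\}})_{d\in I}\big)
\bigm|Z_i=z_a,\,Z_j=z_b\big].\]
The polynomial $H_{e_ae_b}$ involves only the blocks other than $i$ and $j$. If
$p\in\Sigma$, then the indicators in each such block $i'$ are ordered, so they
equal $(1_{\{\ell_{i'}\geq k'\}})_{k'}$ for some $\ell_{i'}$. Since $H$ is
affine in each block, $H_{e_ae_b}$ then equals
\[h(k,l,\ell')-h(k-1,l,\ell')-h(k,l-1,\ell')+h(k-1,l-1,\ell'),\]
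where the $i$th and $j$th arguments are written first and $\ell'$ denotes the
others. This is non-negative if $h$ is supermodular.
\end{proof}

\begin{corollary}\label{concave}
Let $g$ be a supermodular step claim and let $p\in\Sigma\cap(0,1)^I$. If $c$ is
positive semi-definite and $c_{ab}\leq\rho_{ab}\sqrt{c_{aa}c_{bb}}$ whenever
$i(a)\neq i(b)$, then $\sum_{a,b}F_{p_ap_b}(p)c_{ab}\leq0$.
\end{corollary}

\begin{proof}
Since $\rho_{ab}\geq0$, we have
$2\hat c_{ab}\leq2\rho_{ab}\sqrt{\hat c_{aa}\hat c_{bb}}
\leq\rho_{ab}(\hat c_{aa}+\hat c_{bb})$.
\end{proof}

\section{The correlation bound as a sufficient condition for superreplication}
\label{hedge}

The derivatives of $F$ may blow up when a digital price approaches $0$ or $1$.
To avoid this we use, for $0<\ep<1/2$, the modified prices
\[p^\ep_a(t):=\ep+(1-2\ep)D_a(t).\]
They take values in the compact convex set $\Sigma\cap[\ep,1-\ep]^I$, and they
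satisfy (\ref{local}) if the original prices do.

\begin{proposition}\label{step}
Let $g$ be a supermodular step claim, and let the market be $\rho$-bounded,
with $\F_0$ trivial or not. Then
\begin{equation}\label{pnl}
F(p^\ep(0))+(1-2\ep)\int_0^t\nabla F(p^\ep(s-))\cdot dD(s)
=F(p^\ep(t))+R^\ep(t),
\end{equation}
where $R^\ep$ is non-decreasing and $R^\ep(0)=0$. Moreover, $F(D(t))$ is a
supermartingale.
\end{proposition}

\begin{proof}
Write $p=p^\ep$, and let $F''$ be the Hessian of $F$. By It\^o's formula, with
the jump terms written as Taylor remainders, (\ref{pnl}) holds with
\begin{align}\label{R}
R^\ep(t)={}&-\frac12\sum_{a,b}\int_0^tF_{p_ap_b}(p(s-))\,d[p_a,p_b]^c(s)\\
\notag&-\sum_{s\leq t}\int_0^1(1-u)\,\Delta p(s)^*
F''\big(p(s-)+u\Delta p(s)\big)\Delta p(s)\,du.
\end{align}
By (\ref{local}), Corollary~\ref{concave} applies to the matrix of densities of
the continuous brackets, so the first term is non-decreasing. It also applies
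to the matrix $\Delta p\,\Delta p^*$. The segment from $p(s-)$ to $p(s)$ lies
in $\Sigma\cap[\ep,1-\ep]^I$, so the second term is non-decreasing as well.

The integrand in (\ref{pnl}) is bounded and $D$ is a bounded martingale. Thus
the stochastic integral is a martingale, and $F(p^\ep(t))$ is a
supermartingale. Since $F$ is Lipschitz continuous,
\begin{equation}\label{lip}
|F(p^\ep(t))-F(D(t))|\leq C_1\ep
\end{equation}
with $C_1$ depending only on $h$. Letting $\ep\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\pi_m(y)$ be the smallest point of $2^{-m}\mathbb Z\cap[-m,m]$ which is at
least $y$, with $\pi_m(y)=m$ for $y>m$. Then
$g_m(x):=g(\pi_m(x_1),\dots,\pi_m(x_n))$ is a supermodular step claim.
Furthermore, $g_m\to g$ locally uniformly, and
\begin{equation}\label{dom}
|g(x)|+|g_m(x)|\leq C_2\Big(1+\sum_i|x_i|^r\Big)
\end{equation}
with $C_2$ independent of $m$.

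(i) By (\ref{dom}) and dominated convergence,
$G_\rho(g_m;\mu(t))\to G_\rho(g;\mu(t))$ almost surely. These random variables
are bounded in absolute value by $C_2(1+\sum_iE[|X_i|^r\mid\F_t])$, so they
also converge in $L^1$. The supermartingale property therefore follows from
(\ref{FD}) and Proposition~\ref{step}. At time $T$ the law $\mu_i(T)$ is the
point mass at $X_i$, so the terminal value is $g(X)$.

(ii) Let $w(y)=(n+1)C_2|y|^r1_{\{|y|>Q\}}$, where $Q\geq1$ is so large that
$\sum_i\int w\,d\mu_i\leq\eta/4$. Choose $m$ so that $|g-g_m|\leq\eta/4$ on
$[-Q,Q]^n$ and $G_\rho(g_m;\mu)\leq G_\rho(g;\mu)+\eta/4$. By (\ref{dom}),
\[g(x)\leq g_m(x)+\eta/4+\sum_iw(x_i)\qquad\mbox{for all }x\in\R^n.\]
Let $F$ correspond to $g_m$, and choose $\ep$ with $2C_1\ep\leq\eta/4$. By
(\ref{FD}), (\ref{pnl}) and (\ref{lip}), the initial amount
$G_\rho(g_m;\mu)+\eta/4$ and the positions
\[\theta(t)=(1-2\ep)\nabla F(p^\ep(t-))\]
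produce at least $g_m(X)$ at time $T$. Adding $\eta/4$ in cash and the claims
$w(X_i)$ gives the required hedge.

(iii) Let $W$ be a Brownian motion with covariance matrix $\rho$, and put
\[X_i=f_i\big(W_i(T)/\sqrt T\big).\]
Then $Eg(X)=G_\rho(g;\mu)$. Each $D_i^K$ is a stochastic integral with respect
to $W_i$, so (\ref{local}) holds. The stock price $E[X_i\mid\F_t]$ is the
martingale of Bass \cite{Ba}. For $t<T$ it is a smooth and strictly increasing
function of $W_i(t)$, unless it is constant, so it follows a local volatility
model.

Finally, taking expectations in the market of (iii) shows that no superhedge in
that market costs less than $G_\rho(g;\mu)$.
\end{proof}

\begin{remark}
The martingale property is not used in the derivation of (\ref{pnl}). The hedge
works whenever the digital prices are semimartingales with values in $\Sigma$
which satisfy (\ref{corr}) and have the correct terminal values.
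\end{remark}

\begin{remark}
Other sign patterns are treated in the same way. Let $s_{ij}=s_{ji}=\pm1$.
Assume that the mixed differences of $g$ in $(x_i,x_j)$ have sign $s_{ij}$,
that $\rho$ is a positive definite correlation matrix with
$s_{ij}\rho_{ij}\geq0$, and that
\[s_{ij}[M,N]_s^t\leq|\rho_{ij}|\sqrt{[M]_s^t[N]_s^t}\]
holds in place of (\ref{corr}). Then $\Psi_{z_az_b}$ and the bracket
multiplying it in (\ref{identity}) both have sign $s_{ij}$, and the proof of
Theorem~\ref{main} is unchanged. Applying this to $-g$ and the identity matrix,
we see that a supermodular claim is worth at least its price under independence
if all realised correlations are non-negative. Hence, for correlations between
$0$ and $\rho_{ij}$, the exact range of prices is the interval between that
price and $G_\rho(g;\mu)$. The intermediate values are attained by the model in
(iii) with $\rho$ replaced by its convex combinations with the identity matrix.
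\end{remark}

\section{Jump-diffusion models}
\label{models}

If each asset is a functional of its own driving noise, then it is enough to
bound the correlations between the noises. For $i=1,\dots,n$, let $W_i$ be a
standard $(\F_t)$-Brownian motion of dimension $d_i$, and let $v_i$ be an
$(\F_t)$-Poisson random measure with deterministic intensity
$\lambda_i(t,dz)\,dt$. Write $\tilde v_i$ for the compensated measure and
$d[W_i,W_j]=\Gamma_{ij}(t)\,dt$. The $d_i\times d_j$-matrices $\Gamma_{ij}(t)$
may be random.

\begin{theorem}\label{own}
Let $\F_0$ be arbitrary. Assume that
\begin{itemize}
\item[(i)] $X_i$ is determined by $\F_0$, $W_i$ and $v_i$;
\item[(ii)] for $i\neq j$, the operator norm of $\Gamma_{ij}(t)$ is at most
$\rho_{ij}$;
\item[(iii)] for $i\neq j$, the measures $v_i$ and $v_j$ have no common jump
times.
\end{itemize}
Then the market is $\rho$-bounded.
\end{theorem}

\begin{proof}
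In the filtration generated by $\F_0$, $W_i$ and $v_i$, every square integrable
martingale is the sum of its initial value and stochastic integrals with
respect to $W_i$ and $\tilde v_i$, see \cite[Theorem III.4.34]{JS}. We apply
this to the martingale with terminal value $1_{\{X_i>K\}}$. The integrals are
also martingales in the filtration $(\F_t)$, so
\begin{equation}\label{rep}
dD_i^K=\xi_i^K(t)\cdot dW_i+\int U_i^K(t,z)\,\tilde v_i(dt,dz),
\end{equation}
where the integrands are predictable in the smaller filtration. For $i\neq j$,
\[\frac{d[D_i^K,D_j^L]^c}{dt}=(\xi_i^K)^*\Gamma_{ij}\xi_j^L
\leq\rho_{ij}|\xi_i^K||\xi_j^L|.\]
Moreover, $D_i^K$ jumps only at the jump times of $v_i$. Thus (\ref{local})
holds.
\end{proof}

Theorem~\ref{own} allows path-dependent volatilities. It also allows stochastic
volatility, since the volatility factors of the $i$th stock may be driven by
additional components of $W_i$.

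We next specialise to models of the type studied in \cite{ET1}. Let the
filtration be generated by a standard Brownian motion $B$ and an independent
Poisson random measure $v$ on $[0,T]\times[0,1]$ with intensity
$\lambda(t)\,dt\,dz$. Let
\begin{equation}\label{sde}
dS_i=\sigma_i(S_i(t-),t)\,dW_i+\int_0^1\phi_i(S_i(t-),t,z)\,\tilde v(dt,dz),
\qquad dW_i=\gamma_i(t)\cdot dB,
\end{equation}
where the $\gamma_i(t)$ are predictable unit vectors. We assume that $\lambda$
is bounded, and that $\sigma_i$ and $\phi_i$ are Lipschitz continuous and of
linear growth in the first variable, uniformly in the others. Partition $[0,1]$
into Borel sets $E_0,\dots,E_n$ such that $\phi_i$ vanishes for
$z\notin E_0\cup E_i$, and let $v_i$ be the restriction of $v$ to $E_i$. Thus
$v_0$ carries the common jumps. The choice $E_0=[0,1]$ is always possible.

\begin{corollary}\label{jd}
Let $X_i=S_i(T)$, and assume that $|\gamma_i(t)\cdot\gamma_j(t)|\leq\rho_{ij}$
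for $i\neq j$. If $\mu_i^{v_0}$ denotes the conditional law of $X_i$ given
$v_0$, then
\[Eg(X)\leq E\,G_\rho\big(g;\mu_1^{v_0},\dots,\mu_n^{v_0}\big).\]
In particular, if there are no common jumps, then $Eg(X)\leq G_\rho(g;\mu)$.
\end{corollary}

\begin{proof}
Enlarge the filtration by including all of $v_0$ in $\F_0$. By independence,
$B$ remains a Brownian motion and $v_1,\dots,v_n$ remain Poisson random
measures. Hence each $W_i$ remains a Brownian motion. As the unique strong
solution of a one-dimensional equation, $S_i$ is determined by $v_0$, $W_i$ and
$v_i$. Now apply Theorem~\ref{own} and Theorem~\ref{main}(i).
\end{proof}

The laws $\mu_i^{v_0}$ are computed from the one-dimensional models and do not
depend on the $\gamma_i$. Another consequence of Theorem~\ref{own} is the
following rearrangement inequality.

\begin{corollary}\label{gauss}
Let $Y_1,\dots,Y_n$ be jointly Gaussian vectors, each of them standard, such
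that the operator norm of $EY_iY_j^*$ is at most $\rho_{ij}$ for $i\neq j$. Let
$u_i$ be measurable functions such that $u_i(Y_i)$ has law $\mu_i$ with a
finite $r$th moment. Then
\[Eg\big(u_1(Y_1),\dots,u_n(Y_n)\big)\leq
Eg\big(f_1(Z_1),\dots,f_n(Z_n)\big).\]
\end{corollary}

\begin{proof}
Realise $(Y_1,\dots,Y_n)$ as the value of a Brownian motion at time $T=1$, and
take $X_i=u_i(Y_i)$.
\end{proof}

If the $u_i$ are indicator functions, $g$ is their product and $EY_iY_j^*$ is
$\rho_{ij}$ times the identity, then this is Theorem~1.4 in \cite{N} for
non-singular $\rho$.

\begin{remark}
We indicate why the hypotheses of Theorem~\ref{main} are needed.

(a) Suppose that $\rho_{ij}>0$ and that $g$ has a negative mixed difference in
$(x_i,x_j)$. Let $X_i$ and $X_j$ take the corresponding two values each, and let
the other assets be constant. A market with independent assets is
$\rho$-bounded and violates (\ref{bound}).

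(b) The brackets in (\ref{corr}) cannot be replaced by predictable brackets.
For $i=1,2$, let $X_i=1_{\{N_0(T)+N_i(T)\geq1\}}$, where $N_0,N_1,N_2$ are
independent Poisson processes with intensities $\delta\lambda$,
$(1-\delta)\lambda$ and $(1-\delta)\lambda$. The predictable correlation is at
most $\delta$. As $\lambda\to0$ we have $EX_1X_2\sim\delta\lambda T$, whereas
the copula price is $o(\lambda)$ for every $\rho_{12}<1$.

(c) In a general market it is not enough to bound the correlation between the
stocks themselves. Let $S_i=\int\sigma\,dW_i$, where $W_1$, $W_2$ and the
process $\sigma$ are independent and $V=\int_0^T\sigma^2dt$ is bounded and
non-constant. The stocks are uncorrelated. The claim $S_1(T)^+S_2(T)^+$ has
price $EV/2\pi$, which exceeds its price $(E\sqrt V)^2/2\pi$ under
independence.
\end{remark}

\section{Monotonicity in the volatility}
\label{monotone}

In a non-linear model, the price of a basket call need not increase with the
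volatility of one of the stocks.

\begin{example}
Let $T=1$, and let $W_1$ and $W_2$ have constant correlation
$\rho_{12}\in(0,1)$. For $c>0$, consider
\[dS_1=c\,(S_1-1)^+(2-S_1)^+\,dW_1,\qquad dS_2=S_2\,dW_2,\]
with $S_1(0)=3/2$ and $S_2(0)=1$. By It\^o's formula,
$\Cov(S_1(1),S_2(1))>0$. For $0<\delta<1$, this covariance equals
\[\Cov\big(S_1(1)-S_1(\delta),S_2(1)\big)+\Cov\big(S_1(\delta),S_2(\delta)\big).\]
The first term tends to $0$ as $c\to\infty$, because $S_1$ is a bounded
martingale run at speed $c^2$. The second is at most $\sqrt{e^\delta-1}$. Thus
the covariance tends to $0$, and there are $c<c'$ such that it is smaller for
$c'$ than for $c$. The same is then true of $E(S_1(1)+bS_2(1))^2$ for a large
constant $b$. Since $y^2=2\int_0^\infty(y-K)^+dK$ for $y\geq0$, some call on
the basket $S_1+bS_2$ is cheaper at the higher volatility.
\end{example}

The sharp upper bound, on the other hand, is monotone. We call $g$
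\emph{directionally convex} if it is supermodular and convex in each variable
separately. Basket calls and puts have this property. We write
$\mu_i\leq_{cx}\nu_i$ if the two laws have the same mean and every call is at
least as expensive under $\nu_i$ as under $\mu_i$.

\begin{theorem}\label{mon}
Let $g$ be directionally convex and satisfy (A2), and let $\nu_1,\dots,\nu_n$
have finite $r$th moments. In every $\rho$-bounded market with
$\mu_i\leq_{cx}\nu_i$ for all $i$, we have
\[Eg(X)\leq G_\rho(g;\mu)\leq G_\rho(g;\nu).\]
Moreover, $G_\rho(g;\nu)$ is the maximum of $Eg(X)$ over all such markets.
\end{theorem}

\begin{proof}
Since $|y|^r$ is convex, (A3) holds. In view of Theorem~\ref{main}, only the
second inequality needs a proof. By Strassen's theorem \cite{S}, there is a
martingale coupling of $\mu_i$ and $\nu_i$. Consequently, if $Z'$ is a standard
Gaussian vector independent of $Z$, there are measurable functions $u_i$ such
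that $X_i':=u_i(Z_i,Z_i')$ has law $\nu_i$ and $E[X_i'\mid Z]=f_i(Z_i)$. Given
$Z$, the variables $X_i'$ are independent. Applying Jensen's inequality in one
variable at a time gives $G_\rho(g;\mu)\leq Eg(X')$. Corollary~\ref{gauss} with
$Y_i=(Z_i,Z_i')$ gives $Eg(X')\leq G_\rho(g;\nu)$.
\end{proof}

For conditionally increasing copulas, the second inequality is due to M\"uller
and Scarsini \cite{MS}. For the Gaussian copula that condition requires the
off-diagonal entries of $\rho^{-1}$ to be non-positive, which is not assumed
here.

The hypothesis $\mu_i\leq_{cx}\nu_i$ is the conclusion of the one-dimensional
monotonicity theorems. It holds, for example, if $\mu_i$ and $\nu_i$ come from
two one-dimensional jump-diffusion models with ordered parameters, one of which
preserves convexity, as in Theorem~5.1 of \cite{ET2}. No preservation of
convexity is needed in $n$ dimensions. Taking the $\nu_i$ to be lognormal, we
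obtain the following form of the robustness of the Black--Scholes formula.

\begin{corollary}
Let $X_i$ be the terminal values of positive martingales in a $\rho$-bounded
market. Assume that the implied volatility of the $i$th stock at maturity $T$
is at most $\bar\sigma_i$ for all strikes. Then the price of every
directionally convex claim satisfying (A2) is at most its price in the
Black--Scholes model with volatilities $\bar\sigma_1,\dots,\bar\sigma_n$ and
correlation matrix $\rho$.
\end{corollary}

Only the implied volatilities at one maturity enter here. The instantaneous
volatilities may be unbounded, and the stocks may jump.

\section{The case of equality}
\label{equality}

We now consider the models of Theorem~\ref{own} with $\F_0$ trivial, and with
one-dimensional Brownian motions $W_i$ whose correlations are the constants
$\rho_{ij}$. The next theorem shows that, up to a common deterministic change
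of time and sign, only the model in Theorem~\ref{main}(iii) attains the bound.
For two sets in a finite-dimensional Gaussian space, the corresponding
statement is proved in \cite{El} and \cite{MN}.

\begin{theorem}\label{rigid}
In this setting, assume that $\rho_{ij}>0$ for all $i$ and $j$, and that each
$X_i$ is square integrable and non-constant. If the price of the basket call
$(X_1+\dots+X_n-K)^+$ equals its Gaussian copula price for every $K\in\R$, then
there is a deterministic function $k$ with $\int_0^Tk^2\,dt=1$ such that
\begin{equation}\label{bass}
X_i=f_i\Big(\int_0^Tk(t)\,dW_i(t)\Big)\quad\mbox{a.s.},\qquad i=1,\dots,n.
\end{equation}
\end{theorem}

\begin{proof}
The sums $\sum_iX_i$ and $\sum_if_i(Z_i)$ have the same law, and hence the same
variance. By Proposition~\ref{step}, for $i\neq j$ we have
\begin{equation}\label{orthant}
P(X_i>K,\,X_j>L)\leq P\big(f_i(Z_i)>K,\,f_j(Z_j)>L\big).
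\end{equation}
By Hoeffding's formula, the integral over $(K,L)$ of the difference of the two
sides is the difference of the covariances. Both sides are right-continuous, so
equality holds in (\ref{orthant}) for all $i\neq j$, $K$ and $L$.

Fix $i\neq j$ and strikes such that $M=D_i^K$ and $N=D_j^L$ start in $(0,1)$.
Let $\tau_M$ and $\tau_N$ be their hitting times of $\{0,1\}$. These are
positive and at most $T$. A martingale in $[0,1]$ is absorbed as soon as it or
its left limit reaches $\{0,1\}$. With the notation of (\ref{rep}), put
\[\kappa_M(t)=\frac{\xi_i^K(t)}{\varphi(\Phi^{-1}(M(t-)))}\quad(t<\tau_M),
\qquad
\kappa_N(t)=\frac{\xi_j^L(t)}{\varphi(\Phi^{-1}(N(t-)))}\quad(t<\tau_N).\]

We apply Proposition~\ref{step} to the two assets $i$ and $j$ and the claim
$1_{\{x_i>K,\,x_j>L\}}$. Equality in (\ref{orthant}), together with
(\ref{pnl}) and (\ref{lip}), shows that $ER^\ep(T)\to0$. For this claim the
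sum on the right-hand side of (\ref{identity}) has one term, with the strictly
positive coefficient $\varphi_{ij}$. All integrands in (\ref{R}) contribute
with the same sign, and they converge as $\ep\to0$ at times when
$(M(t-),N(t-))\in(0,1)^2$. The limit of the first one is a positive multiple of
$\rho_{ij}(\kappa_M-\kappa_N)^2$. Since $M$ and $N$ do not jump simultaneously,
the limit of the second one is strictly positive at a jump. Fatou's lemma
therefore yields:
\begin{itemize}
\item[(a)] $\kappa_M=\kappa_N$ almost everywhere on
$\{t<\tau_M\wedge\tau_N\}$;
\item[(b)] almost surely, neither $M$ nor $N$ jumps at a time $t$ with
$(M(t-),N(t-))\in(0,1)^2$.
\end{itemize}

Next, let $A\in\sigma(W_i,v_i)$ and $A'\in\sigma(W_j,v_j)$ have positive
probabilities. Then
\begin{equation}\label{meet}
P(A\cap A')>0.
\end{equation}
Indeed, (\ref{orthant}) also holds for the two assets $1_A$ and $1-1_{A'}$, by
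Theorem~\ref{own}. As $(Z_i,Z_j)$ has a positive density, this gives
$P(A\setminus A')<P(A)$.

Let $t^*$ be the smaller of the essential suprema of $\tau_M$ and $\tau_N$, and
let $t<t^*$. Taking for $A$ the event that $M$ jumps in $(0,t]$ and
$A'=\{\tau_N>t\}$, we see from (b) and (\ref{meet}) that $P(A)=0$. By symmetry,
both $M$ and $N$ are continuous on $[0,t^*)$. Similarly, by (a) and
(\ref{meet}), for almost every $t<t^*$ and every real $y$ the events
$\{\tau_M>t,\ \kappa_M(t)<y\}$ and $\{\tau_N>t,\ \kappa_N(t)>y\}$ cannot both
have positive probability. The same holds with the inequalities for $\kappa_M$
and $\kappa_N$ reversed. It follows that there is a deterministic function
$\kappa$ such that, for almost every $t<t^*$,
\[\kappa_M(t)=\kappa(t)\mbox{ a.s. on }\{\tau_M>t\},\qquad
\kappa_N(t)=\kappa(t)\mbox{ a.s. on }\{\tau_N>t\}.\]
For $t<t^*$ we have $\int_0^t\kappa^2ds<\infty$, since $\int_0^t\kappa_M^2ds$
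is finite on $\{\tau_M>t\}$.

By It\^o's formula, $\zeta=\Phi^{-1}(M)$ satisfies
$d\zeta=\kappa\,dW_i+\frac12\kappa^2\zeta\,dt$ on $[0,\tau_M\wedge t^*)$. Put
$\beta(t)=\exp(-\frac12\int_0^t\kappa^2ds)$, and let $k=\kappa\beta$ on
$[0,t^*)$ and $k=0$ afterwards. Then $\int_0^tk^2ds=1-\beta(t)^2$ for $t<t^*$,
and
\begin{equation}\label{explicit}
M(t)=\Phi\left(\frac{\Phi^{-1}(M(0))+\int_0^tk\,dW_i}{\beta(t)}\right),
\qquad t<\tau_M\wedge t^*.
\end{equation}
The right-hand side stays in $(0,1)$ on $[0,t^*)$ and $M$ is continuous there,
so $\tau_M\geq t^*$ almost surely. The same formula and conclusion hold for
$N$. By the definition of $t^*$, one of the two hitting times equals $t^*$
almost surely. The martingales in (\ref{rep}) do not jump at a fixed time, so
the corresponding martingale converges to $0$ or $1$ as $t\uparrow t^*$. By
(\ref{explicit}) this forces $\beta(t^*-)=0$, that is, $\int_0^Tk^2dt=1$.
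Letting $t\uparrow t^*$ in (\ref{explicit}), we conclude that
\begin{equation}\label{halfspace}
\{X_i>K\}=\Big\{\int_0^Tk\,dW_i>-\Phi^{-1}(M(0))\Big\}\quad\mbox{a.s.},
\end{equation}
and likewise for $\{X_j>L\}$, with the same function $k$.

The event in (\ref{halfspace}) determines the unit vector $k\in L^2[0,T]$.
Hence $k$ does not depend on $(j,L)$, and by symmetry it does not depend on
$(i,K)$. Every asset has a strike with digital price in $(0,1)$, so one
function $k$ serves for all assets and all such strikes. For the remaining
strikes (\ref{halfspace}) is trivial. Comparing with (\ref{quantile}) for
rational $K$ gives (\ref{bass}).
\end{proof}

\begin{remark}
Conversely, under (\ref{bass}) the integrals $\int_0^Tk\,dW_i$ have the same
joint law as $Z$, so every claim has its Gaussian copula price. The
Black--Scholes model is of this form. In all other models of this section, and
in particular whenever the jumps affect the terminal value of some asset, the
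Gaussian copula strictly overprices the basket call for some strike.
\end{remark}

\end{document}
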